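\documentclass[a4paper,reqno]{amsart}
\usepackage[margin=2.4cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[hidelinks]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\Pic}{\operatorname{Pic}}
\newcommand{\F}{\mathbb F}
\newcommand{\Z}{\mathbb Z}
\newcommand{\PP}{\mathbb P}
\newcommand{\cO}{\mathcal O}
\newcommand{\qP}{q\mathrm{P}_{\mathrm I}}

\title{Arithmetic dynamics of all discrete Painlev\'e equations}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{39A13, 37P25, 14J27, 11G20}

\begin{document}
\begin{abstract}
Joshi and Roffelsen conjectured that the orbit lengths of the first $q$-Painlev\'e equation over $\F_q$, divided by the period $r$ of its coefficients, obey the Hasse bound. We settle the corresponding question for the whole of Sakai's classification, for all parameter values and in every characteristic. Up to a normalisation, which is automatic for sixteen of the nineteen surface types, the $r$th iterate of a discrete Painlev\'e equation permutes rational points exactly as an autonomous mapping of the same type does. The Hasse bound holds for every orbit that is not of Riccati type. Riccati orbits can violate it, and the best bound valid for all equations and all orbits is $8(q-1)$.
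\end{abstract}
\maketitle

\section{Introduction}

A discrete Painlev\'e equation is a birational mapping of the plane whose coefficients move by a fixed step at each iteration. An example is the equation $\qP$,
\begin{equation}\label{eq:qp1}
\overline x=\frac{t}{x-s^{-1}y},\qquad \overline y=\frac{s\,x}{y},\qquad \overline t=s\,t .
\end{equation}
Over a finite field $k=\F_q$ of characteristic $p$, the step $s$ has finite order $r$, and the length of every orbit is a multiple of $r$. Joshi and Roffelsen \cite{JR1} constructed an integral of motion of \eqref{eq:qp1} from a Lax pair. On numerical evidence, they conjectured that the orbit lengths divided by $r$ are at most $q+1+2\sqrt q$, and that they fall into certain bins \cite[Conjecture 1.2]{JR1}. Here we determine which discrete Painlev\'e equations, and which of their orbits, behave in this way. The conjecture is the case of one surface type.

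Two lines of earlier work lead to this question. The first concerns finite fields. Orbits of autonomous integrable maps were related to the Hasse bound in \cite{JRV}, and reductions of non-autonomous ones were studied in \cite{KMTT}. More recently, Lax pairs have given integrals in characteristic $p$ for two difference Painlev\'e equations \cite{JR2} and for differential Painlev\'e equations \cite{JLR}. These two papers give no bounds on orbit lengths, and \cite{JR2} asks whether the fibres of its integrals have genus one.

The second concerns rational surfaces. Carstea and Takenawa \cite{CT} related steps of finite order over $\mathbb C$ to Halphen pencils, and this route to the conjecture is suggested in \cite{JR1}. The action of translations of such a pencil on the Picard lattice goes back to Gizatullin \cite{Giz}, see also \cite{CD}. Dolgachev and Martin \cite{DM} extended his formula to suitable multiples of translations when there are reducible fibres, and classified the automorphisms that act trivially on the lattice. Rains \cite[\S7]{Rains} identified the Jacobian of the pencil as a rational surface with isogenous parameters. We identify the $r$th iterate of the equation with a specific translation, including at special parameter values, and derive its cycle structure on rational points. No Lax pair is used.

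\subsection{Main results}
Theorem \ref{thm:structure} reduces each equation to an autonomous one, and Theorem \ref{thm:orbits} gives the resulting orbit lengths. Both are phrased in the language of Sakai \cite{Sakai}, see also \cite{KNY}.

\begin{definition}\label{def:notation}
We use the following notation.
\begin{enumerate}[label=(\roman*),leftmargin=*]
\item A \emph{Sakai surface} over $k$ is a smooth projective surface $S$, rational over $\overline k$ and with $\Pic(S)=\Pic(S_{\overline k})$, together with an effective anticanonical divisor $D$ that has degree zero on each of its components. The \emph{initial value space} is $X=S\setminus D$.
\item We write $\delta$ for the class of $D$, $V_D\subset\Pic(S)$ for the span of its components, and $Q=V_D^\perp$. We assume $Q\neq\Z\delta$. This leaves nineteen of Sakai's twenty-two types, and the other three carry no discrete dynamics. Of the two types in which $D$ is a cycle of eight curves, $A_7^{(1)\prime}$ is the one with $V_D$ imprimitive.
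\item The group $G=\Pic^0(D)$ is an elliptic curve, a torus or $\mathbb G_a$, according to whether the type is elliptic, multiplicative or additive. Restriction to $D$ gives the \emph{period map} $\chi:Q\to G(k)$. Its values on \emph{roots}, the classes in $Q$ of square $-2$, are the \emph{root variables}. The \emph{step} is $s=\chi(\delta)$, and $r$ is its order.
\item A \emph{nodal curve} is a $(-2)$-curve contained in $X$. The group $W_S$ is generated by the reflections in all $(-2)$-curves of $S$, including those in $D$.
\item A class $L\in\delta^\perp$ defines the lattice translation
\[
T_L(M)=M+(M\cdot\delta)L-\bigl(M\cdot L+\tfrac12(M\cdot\delta)L^2\bigr)\delta .
\]
\end{enumerate}
\end{definition}

\begin{definition}\label{def:equation}
A \emph{discrete Painlev\'e equation} in the direction $L$ consists of Sakai surfaces $(S_n,D_n)$ and $k$-isomorphisms $\Phi_n:(S_n,D_n)\to(S_{n+1},D_{n+1})$, for $n\in\Z/r\Z$, with the following property. The groups $G$ are identified with one another, as are the Picard lattices with their sets of components of $D$, in such a way that $\Phi_n$ acts trivially on $G$ and by an element of $W_{S_{n+1}}T_L$ on the lattice.

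We put $S=S_0$ and call $g=\Phi_{r-1}\circ\dots\circ\Phi_0$ the \emph{return map}. An orbit $\gamma$ in $\bigsqcup_nX_n(k)$ has \emph{reduced length} $\#(\gamma)/r$, which is the length of the corresponding cycle of $g$ on $X(k)$. It is of \emph{Riccati type} if it lies on nodal curves.
\end{definition}

This is the form in which Sakai's construction produces the equations. Each generator of the affine Weyl group acts on the lattice by the corresponding isometry, except that the reflection in a nodal curve acts as the identity; hence the factor $W_S$. The definition gives the usual evolution of parameters, $\chi_{n+1}(\beta)=\chi_n(\beta)+(\beta\cdot L)s$ with $G$ written additively, which has period dividing $r$. An equation obtained by projective reduction has an iterate of this form.

\begin{theorem}\label{thm:structure}
Consider any discrete Painlev\'e equation over $\F_q$.
\begin{enumerate}[label=\textup{\textbf{\thetheorem.\Alph*}},ref=\thetheorem.\Alph*,leftmargin=*]
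\item\label{st:A} There is a proper morphism $I:X\to\mathbb A^1$ whose fibres have arithmetic genus one, and
\[
g=h\circ t_L ,
\]
where $t_L$ translates each fibre by the restriction of $L$, and $h$ is an automorphism acting trivially on $\Pic(S)$ and on $G$. Unless the type is $A_7^{(1)\prime}$, $E_6^{(1)}$ or $E_7^{(1)}$, the map $h$ is the identity.
\item\label{st:B} There is a Sakai surface $(J,D_J)$ over $k$, of the same type and with trivial step, whose period map is
\[
\chi_J\circ\iota=\pi\circ\chi .
\]
Here $\iota:Q/\Z\delta\to Q_J/\Z\delta_J$ is an isometry and $\pi:G\to G_J$ is a separable isogeny with kernel $\langle s\rangle$. Moreover, there is a bijection $\theta:X(k)\to X_J(k)$ such that
\[
\theta\circ t_L=t_{\iota(L)}\circ\theta\qquad\text{for all }L\in\delta^\perp,
\]
where the direction $\iota(L)$ satisfies $\iota(L)\cdot\iota(\beta)=L\cdot\beta$ for $\beta\in Q$.
\end{enumerate}
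\end{theorem}

In passing to the autonomous mapping $t_{\iota(L)}$, a root variable $a$ is thus replaced by $a^r$ in the multiplicative types, by $a^p-s^{p-1}a$ in the additive types with $s\ne0$, and by its image in $G/\langle s\rangle$ in the elliptic type.

\begin{remark}[Normalisation]\label{rem:norm}
We call the equation \emph{normalised} if $h$ is the identity. This can always be arranged by composing $\Phi_{r-1}$ with $h^{-1}$. The standard equations of type $E_6^{(1)}$, and those of type $E_7^{(1)}$ with $p\neq2$, are already normalised, see Remark \ref{rem:E}. In type $A_7^{(1)\prime}$ we always have $g^2=t_L^2$.
\end{remark}

\begin{theorem}\label{thm:orbits}
Let $\gamma$ be an orbit of a normalised discrete Painlev\'e equation over $\F_q$.
\begin{enumerate}[label=\textup{\textbf{\thetheorem.\Alph*}},ref=\thetheorem.\Alph*,leftmargin=*]
\item\label{or:A} If $\gamma$ is not of Riccati type, then there is an integer $m\geq1$ such that
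\begin{equation}\label{eq:bins}
\frac{q+1-2\sqrt q}{m}\leq\frac{\#(\gamma)}{r}\leq\frac{q+1+2\sqrt q}{m}.
\end{equation}
Orbits of Riccati type exist if and only if some root variable lies in $\langle s\rangle$.
\item\label{or:B} In all cases $\#(\gamma)/r\leq 8(q-1)$. For every $q$, equality holds for some equation and some orbit.
\item\label{or:C} Suppose that $\chi(Q)\subset\langle s\rangle$ and that the type is not $A_6^{(1)}$, $A_7^{(1)}$ or $D_7^{(1)}$. Then $g^e$ is the identity of $S$ for an integer $e\leq6$ depending only on the type. In the additive types $e\leq4$.
\end{enumerate}
\end{theorem}

\begin{remark}
The intervals in \eqref{eq:bins} are the bins of \cite{JR1}, whose last bin collects those with large $m$. Equation \eqref{eq:qp1} has no nodal curves, so Theorem \ref{or:A} contains both parts of \cite[Conjecture 1.2]{JR1}, see Section \ref{sec:qp1}. Theorem \ref{or:B} shows that the conjecture does not extend unchanged to all equations. The equality cases given for general $q$ have $r=1$, and we also give one with $q=5$ and $r=2$.
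\end{remark}

\begin{remark}
Theorem \ref{st:B} has two ingredients. The description of the parameters of $J$ is due, in a different formulation, to Rains \cite[\S7]{Rains}. The bijection $\theta$ is particular to finite fields. We prove both, because we need the identification over $k$ and need it to respect translations.
\end{remark}

\subsubsection{Example}
The sixth $q$-Painlev\'e equation has type $A_3^{(1)}$, with root variables satisfying $a_0a_1a_2^2a_3^2a_4a_5=s$. For every $r$, its reduced orbit lengths, with their multiplicities, are the orbit lengths of an autonomous mapping with root variables $a_0^r,\dots,a_5^r$. If $s$ generates $\F_q^*$, then Theorem \ref{or:C} applies with $e=4$, and every solution has period dividing $4(q-1)$.

Likewise, a non-zero additive step generates $\F_p$. So all solutions of the equation $\mathrm{dP}_{\mathrm{II}}$ of \cite{JR2}, which has type $E_6^{(1)}$, have period dividing $3p$ when the parameters lie in $\F_p$. Short periods of this kind were observed for rational solutions of another additive equation in \cite{KMTT}.

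\subsection{Outline of the paper}
Section \ref{sec:count} constructs the fibration, bounds the cycles of the translations $t_L$, and treats the examples. Section \ref{sec:integral} proves Theorem \ref{thm:structure}. It uses Section \ref{sec:pencil}, but not the examples. Section \ref{sec:conc} contains concluding remarks.

\section{Counting points on orbits}\label{sec:count}

For a normalised equation, the reduced orbit lengths are the cycle lengths of $t_L$. We first construct this map. General facts on genus one fibrations, which may be quasi-elliptic if $p\le 3$ and the type is additive, can be found in \cite[Chapter 4]{CDL} and \cite[\S2]{DM}.

\subsection{Fibration of the initial value space}\label{sec:pencil}
The following lemma is classical, see for instance \cite{CD}.

\begin{lemma}\label{lem:pencil}
The linear system $|rD|$ defines a relatively minimal genus one fibration $f:S\to\PP^1$ with $f^*(\infty)=rD$. No other fibre is multiple. Furthermore, $h^0(\cO_{rD})=1$ and $\Pic^0(rD)=G$.
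\end{lemma}

\begin{proof}
The divisor $D$ is connected because $H^1(S,K_S)=0$, and its class is primitive. It is therefore an indecomposable curve of canonical type, and a non-trivial line bundle in $G$ has no cohomology \cite{Mum}. This applies to $\cO_D(jD)$ for $0<|j|<r$. The sequences
\[
0\to\cO_S((j-1)D)\to\cO_S(jD)\to\cO_D(jD)\to0
\]
give $h^0(jD)=1$ and $h^1(jD)=0$ for $0\leq j<r$. They also give $h^0(rD)=2$, with a section that vanishes nowhere on $D$.

So $|rD|$ is a pencil without base points. Its fibres are connected since $h^0(rD)=2$. The canonical class has degree zero on their components, which gives the genus and relative minimality. A multiple fibre is a multiple of an effective divisor of class $j\delta$ with $j<r$, and that divisor must be $jD$. The last statement follows from the filtration of $\cO_{rD}$ with quotients $\cO_D(-jD)$, $0\leq j<r$.
\end{proof}

We let $I$ be the restriction of $f$ to $X$. Every regular function on $X$ is a polynomial in $I$. Write $F=r\delta$ for the class of a fibre, and $V\subset\Pic(S)$ for the span of the components of all fibres. The nodal curves are the components of the reducible fibres of $I$. Each is the only effective divisor in its class, so it is defined over $k$. The group $W_S$ is the product of the affine Weyl groups of the reducible fibres of $f$.

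Let $J\to\PP^1$ be the Jacobian fibration of $f$, and $D_J$ its fibre over $\infty$. The surface $J$ is geometrically rational and $D_J$ is anticanonical \cite[Chapter 4]{CDL}. Over $\overline k$, the Picard group of the generic fibre of $f$ is $\Pic(S)/V$. By Tsen's theorem, restriction to the generic fibre therefore gives an isomorphism
\begin{equation}\label{eq:MW}
\delta^\perp/V\longrightarrow \operatorname{MW}(J_{\overline k}),\qquad L\mapsto P_L ,
\end{equation}
onto the group of sections. In particular, all sections are defined over $k$. Translation by $P_L$ on the generic fibre of $f$ extends, by minimality, to a $k$-automorphism of $S$. This is the map $t_L$.

\begin{lemma}\label{lem:local}
For $c\in k$, the surfaces $S$ and $J$ are isomorphic over the completed local ring of $\PP^1_k$ at $c$, by an isomorphism that carries $t_L$ to translation by $P_L$ for every $L$. The same holds over $\overline k$ for $c\in\overline k$.
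\end{lemma}

\begin{proof}
We claim that the fibre over $c$ has a smooth $k$-point. If the fibre is smooth, this follows from the Hasse bound. If it is singular and irreducible, it has at least $q-1$ such points. If it is reducible, then it is not multiple, so it has a component of multiplicity one. That component is a projective line over $k$ and meets the others in at most two points.

By Hensel's lemma, the point lifts to a local section. The section trivialises the generic fibre as a torsor under its Jacobian, and the trivialisation extends to the minimal regular models.
\end{proof}

\begin{lemma}\label{lem:roots}
A root $\beta\in Q$ with $\chi(\beta)\in\langle s\rangle$ lies in $V$.
\end{lemma}

\begin{proof}
Subtracting a multiple of $\delta$, we may assume that $\beta$ is trivial on $D$, so that there is an exact sequence
\[
0\to\cO_S(\beta+K_S)\to\cO_S(\beta)\to\cO_D\to0 .
\]
If $h^0(\beta)=0$, then $h^0(\beta+K_S)=0$ and $h^1(\beta+K_S)\geq1$. The Euler characteristic of $\beta+K_S$ is zero, so $h^0(-\beta)=h^2(\beta+K_S)\geq1$. Thus one of $\pm\beta$ is effective. It has degree zero on $F$, so it is supported on fibres.
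\end{proof}

\subsection{Evolution and orbits}
We now prove Theorem \ref{thm:orbits}, leaving the equality cases to Section \ref{sec:sharp}.

\begin{proof}[Proof of Theorem \ref{thm:orbits}]
The cycle of $t_L$ corresponding to $\gamma$ lies on a fibre $I=c$ with $c\in k$. We identify this fibre with the fibre of $J$ by Lemma \ref{lem:local}, and put $\ell=\#(\gamma)/r$.

Suppose that $\gamma$ is not of Riccati type, so that the fibre is irreducible. Its smooth $k$-points form a group of order $N$, on which $t_L$ acts by addition of $P_L(c)$. If the fibre is smooth, then $|N-q-1|\leq2\sqrt q$ by Hasse's theorem. Otherwise $N\in\{q-1,q,q+1\}$, and the unique singular point is fixed. In each case $\ell$ divides $N$, which gives \eqref{eq:bins}.

The class of a nodal curve is a root on which $\chi$ is trivial. Conversely, if a root variable $\chi(\beta)$ lies in $\langle s\rangle$, then $\beta\in V$ by Lemma \ref{lem:roots}. Since $V_D\cap Q=\Z\delta$, we have $V\neq V_D$, and there is a nodal curve. This proves \ref{or:A}.

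Now suppose that the fibre is reducible, and let $n$ be the order of $P_L(c)$ in its component group. Then $t_L^n$ preserves the components of multiplicity one, and hence all components. On each it acts by an element of $\mathrm{PGL}_2(k)$. The order of such an element divides $q-1$, $p$ or $q+1$. It is at most $q$ if the element fixes a rational point, and it divides $q-1$ if the element fixes two. Using the intersections of components as fixed points, we obtain the following cases for Kodaira's fibre types.
\begin{itemize}[leftmargin=2em]
\item For $\mathrm I_2$ we have $n\leq2$, so $\ell\leq2(q+1)$.
\item For an additive fibre we have $n\leq4$, and each component has a rational fixed point, so $\ell\leq4q$.
\item For $\mathrm I_j$ with $3\leq j\leq8$, each component has two rational fixed points, so $\ell$ divides $j(q-1)$.
\item For $\mathrm I_9$, the components span a sublattice of index $3$ in $\delta^\perp/\Z\delta\cong E_8$. So $t_L^3$ is the identity by \eqref{eq:MW}.
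\end{itemize}
No fibre has more than nine components. Each of these bounds, and also $q+1+2\sqrt q$, is at most $8(q-1)$ for $q\geq2$. This is the inequality in \ref{or:B}.

Finally, outside the three types excluded in \ref{or:C}, the lattice $Q$ is generated by $\delta$ and roots \cite{Sakai}. Lemma \ref{lem:roots} then gives $Q\subset V$. By \eqref{eq:MW}, $t_L^e$ is the identity if $e$ is the exponent of $\delta^\perp/(Q+V_D)$. This group embeds in the discriminant group of the root lattice $V_D/\Z\delta$. So we may take $e=j$ when $D$ is a cycle of $j\leq6$ curves, $e=1$ when $D$ is irreducible, and $e\leq4$ in the additive types. In type $A_7^{(1)\prime}$ the group has order $4$, the index of $A_7\oplus A_1$ in $E_8$.
\end{proof}

\subsection{Examples}
\subsubsection{The equation $\qP$}\label{sec:qp1}
We check that \eqref{eq:qp1} satisfies Definition \ref{def:equation}. The initial value space of \cite[\S2.1]{JR1} is obtained from a toric surface with eight boundary components. These have the rays
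\begin{equation}\label{eq:rays}
(-1,0),\ (1,-1),\ (1,2),\ (-1,-1),\ (1,0),\ (0,1),\ (0,-1),\ (1,1),
\end{equation}
which record the orders of vanishing of $(x,y)$. One blows up the points $y=1$, $xy=t$, $x^2=ty$ and $y=sx$ on the first four components, respectively. The strict transform $D$ of the boundary is a cycle of eight $(-2)$-curves.

The evolution is an isomorphism of initial value spaces \cite{JR1}. It acts on rays by $(u,v)\mapsto(-\min(u,v),u-v)$, which permutes the list \eqref{eq:rays} cyclically. So it extends to an isomorphism $\Phi$ of the compact surfaces, and rotates the cycle $D$. In particular, it acts trivially on $G$.

Applying powers of $\Phi_*$ to an exceptional line shows that every multidegree on $D$ occurs. Hence $V_D$ is primitive, and $Q/\Z\delta$ has rank one and discriminant $8$. It contains no roots, so \emph{there are no nodal curves}.

A rotation acts on $V_D/\Z\delta\cong A_7$ by an element of the Weyl group. It is then trivial on the discriminant group $\Z/8\Z$, which is also that of $Q/\Z\delta$. So $\Phi_*$ is $+1$ on $Q/\Z\delta$, and an element of $W_S\Phi_*$ is trivial on $\delta^\perp/\Z\delta$. An isometry fixing $\delta$ with this property is one of the $T_L$.

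To find the step, note that a trivialisation of $\cO_D(D)$ is an expression $c_1x+c_2x/y+c_3/x+c_4y$ vanishing at the four points. The conditions are
\[
c_2=-c_1,\qquad c_3=-tc_2,\qquad c_4=-c_3/t,\qquad c_1=-sc_4 .
\]
Their holonomy around the cycle is $s$, so $\chi(\delta)=s^{\pm1}$.

Thus $\qP$ is a discrete Painlev\'e equation of type $A_7^{(1)}$. It is normalised by Theorem \ref{st:A}, and all its orbits satisfy \eqref{eq:bins}. The integral $I_r$ of \cite[Theorem 3.1]{JR1} is regular on $X$, since it is invariant and the evolution moves each exceptional line into the torus, up to finitely many points. It has a pole of order $r$ along $x=0$, so it is an affine function of $I$. Its general fibre is therefore a smooth curve of genus one.

\subsubsection{Orbits of maximal length}\label{sec:sharp}
Take $s=1$ in \eqref{eq:qp1}, and call the compact surface $S^0$. Put $\zeta=x(y-1)$. To leading order as $x\to\infty$, the first eight iterates are
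\begin{align*}
(x,y)&\mapsto\Bigl(\frac tx,\frac xy\Bigr)\mapsto\Bigl(-\frac{ty}x,\frac{ty}{x^2}\Bigr)\mapsto\Bigl(-\frac xy,-x\Bigr)\mapsto\Bigl(\frac{ty}\zeta,\frac1y\Bigr)\\
&\mapsto\Bigl(-ty,\frac{ty^2}\zeta\Bigr)\mapsto\Bigl(-\frac1y,-\frac\zeta y\Bigr)\mapsto\Bigl(\frac{ty}\zeta,\frac1\zeta\Bigr)\mapsto\Bigl(\frac{t\zeta}{ty-1},ty\Bigr).
\end{align*}
So the eighth iterate acts on the component over $x=\infty$ by $y\mapsto ty$. If $t$ generates $\F_q^*$, the cycle of eight curves carries an orbit of length $8(q-1)$.

Now regard $S^0$ as a Sakai surface in another way, by taking any other rational fibre as the divisor $D$. The mapping is still a translation $t_L$, so it is a normalised equation with $r=1$ by Proposition \ref{prop:lattice}. The eight curves are now nodal. This gives equality in Theorem \ref{or:B} for every $q$.

For a non-autonomous example, take $q=5$ and $t=2$. Let $E\subset S^0$ be the fibre $y-x+x/y-t/x=-1$. Its rational points are one point on each of the four exceptional lines, the point $(1,1)$, and the cycle
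\[
(2,3)\mapsto(3,4)\mapsto(3,2)\mapsto(2,4)\mapsto(4,3)\mapsto(2,3).
\]
A singular irreducible fibre has at most seven rational points, so $E$ is smooth and $E(k)\cong\Z/10\Z$.

The period map $\chi_0$ of $(S^0,E)$ factors through $\delta^\perp/V\cong\Z$. The direction $L$ is an odd multiple of a generator, because $t_L$ permutes the eight curves transitively. As $\chi_0(L)$ has order $5$, the image of $\chi_0$ lies in $2E(k)$. Let $\pi:E'\to E$ be dual to the quotient by the rational point of order two, and let $s\in E'(k)$ generate its kernel. Since $\pi(E'(k))\supset2E(k)$, we can lift $\chi_0$ to a homomorphism $\chi:\delta^\perp\to E'(k)$ with $\chi(\delta)=s$.

Blowing up nine suitable rational points on a plane model of $E'$ gives a Sakai surface $S$ with period map $\chi$, and hence with $r=2$. By Theorem \ref{st:B}, its Jacobian has anticanonical curve $E$ and period map $\chi_0$. These data determine the surface, by a classical argument (cf.\ \cite{Har}) which runs as follows.

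Extend the isometry to the Picard lattices of $J$ and $S^0$ by matching $\delta$ and a section of each. By Lemma \ref{lem:roots}, it matches the roots that are supported on fibres. After composing it with an element of $W_J$, it therefore matches the $(-2)$-curves. It then matches the $(-1)$-curves, which are the classes $M$ with $M^2=-1$ and $M\cdot\delta=1$ that are non-negative on all $(-2)$-curves. So a contraction of $S^0$ to $\PP^2$ corresponds to one of $J$, and both surfaces arise from the same nine points on the same cubic.

It follows that the elliptic Painlev\'e equation on $S$ in the direction $L$ has an orbit of reduced length $32=8(q-1)$. The Hasse bound for $q=5$ is $10$.

\section{Integrals of motion}\label{sec:integral}

We still have to compare the parameters of $J$ with those of $S$, and to show that the return map preserves $I$ and translates its fibres.

\subsection{Jacobians of fibres}
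We use the following theorem of Raynaud, see \cite{Ray} and \cite[\S9.5]{BLR}, and \cite[\S3]{DM} for the setting of genus one fibrations.

\begin{theorem}[Raynaud]\label{thm:raynaud}
Let $Y$ be a regular, proper and flat curve over a discrete valuation ring with perfect residue field. Suppose that its generic fibre is geometrically integral of genus one, and that its closed fibre has $h^0(\cO)=1$. Let $\mathcal P$ be the part of total degree zero of the relative Picard functor, and $\mathcal N$ the N\'eron model of the Jacobian. Then $\mathcal P$ is a smooth algebraic space, and there is a surjective \'etale homomorphism $\mathcal P\to\mathcal N$ extending the identity of the generic fibre. Its kernel on the closed fibre consists of the classes of vertical divisors.
\end{theorem}

\begin{proof}[Proof of Theorem \ref{st:B}]
By Lemma \ref{lem:local}, the fibres of $S$ and $J$ over each $c\in k$ are isomorphic, compatibly with all translations. Taking the union over $c$ gives $\theta$.

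Next, apply Theorem \ref{thm:raynaud} at $\infty$, which Lemma \ref{lem:pencil} allows. For $J$, it identifies $G_J=\Pic^0(D_J)$ with the identity component of $\mathcal N_\infty$. For $S$, it gives an \'etale isogeny $\pi:G\to G_J$. The vertical divisors of multidegree zero are the multiples of $D$, so the kernel of $\pi$ is $\langle s\rangle$. We obtain
\begin{equation}\label{eq:special}
P_\beta(\infty)=\pi(\chi(\beta))\quad(\beta\in Q),\qquad\qquad P_L(\infty)\in G_J\iff L\in Q+V_D .
\end{equation}

The theorem also shows that the component group of $\mathcal N_\infty$ is a quotient of a group of multidegrees on $D$, so the Galois group acts trivially on it. Hence all components of $D_J$ are defined over $k$. So are the other fibre components of $J$, by Lemma \ref{lem:local}, and its sections, by \eqref{eq:MW}. These curves generate $\Pic(J_{\overline k})$, so $(J,D_J)$ satisfies the conditions of Definition \ref{def:notation}(i). Its step is trivial because $D_J$ is a fibre.

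We now define $\iota$. Lemma \ref{lem:local} identifies the nodal curves of $S$ and $J$. Given $L\in\delta^\perp$, there is a class $\iota(L)\in\delta_J^\perp$ that restricts to $P_L$ on the generic fibre and has the same degrees as $L$ on all nodal curves. Indeed, start from $P_L$ minus the zero section. Near each reducible fibre over $\mathbb A^1$, this differs from $L$ by a vertical divisor, which we add. The class $\iota(L)$ is unique modulo $V_{D_J}$.

The resulting homomorphism $\delta^\perp/V_D\to\delta_J^\perp/V_{D_J}$ is bijective on the subgroups spanned by nodal curves. It is bijective on the quotients by these subgroups by \eqref{eq:MW}. So it is an isomorphism. By \eqref{eq:special}, for $S$ and for $J$, it restricts to an isomorphism $Q/\Z\delta\to Q_J/\Z\delta_J$ with $\chi_J\circ\iota=\pi\circ\chi$. By construction, $t_{\iota(L)}$ is translation by $P_L$.

To compare intersection numbers, let $L^\flat$ be a class with rational coefficients that is congruent to $L$ modulo $V\otimes\mathbb Q$ and orthogonal to $V$. Choose a finite separable cover of $\PP^1$ over which the generic fibre of $f$ becomes a trivial torsor. Let $Y$ be a smooth surface that dominates the resulting base changes of $S$ and $J$ birationally. The pullbacks of $L^\flat$ and $\iota(L)^\flat$ to $Y$ agree on the generic fibre and are orthogonal to all vertical curves. So they differ numerically by a multiple of a fibre. As $Y$ has the same degree over $S$ and $J$, we get
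\[
\beta^\flat\cdot L^\flat=\iota(\beta)^\flat\cdot\iota(L)^\flat .
\]
For $\beta\in Q$, the difference $\beta-\beta^\flat$ is, modulo $\delta$, a combination of nodal curves determined by the degrees of $\beta$ on them. These degrees are preserved by $\iota$, and so are those of $L$. Hence $\beta\cdot L=\iota(\beta)\cdot\iota(L)$.

In particular, $\iota$ is an isometry on $Q/\Z\delta$. Each of the nineteen types is determined by this lattice and by whether $G$ is an elliptic curve, a torus or $\mathbb G_a$ \cite{Sakai}. So $J$ has the same type as $S$.
\end{proof}

\begin{remark}[The form of $\pi$]
The kernel determines $\pi$ up to an isomorphism of $G_J$, which gives the formulas after Theorem \ref{thm:structure}. If $D$ is a cycle of at least three curves, one must also distinguish $a^r$ from $a^{-r}$. An orientation of the cycle fixes both a coordinate on $G$ and a generator of the component group, namely the difference of unit multidegrees on consecutive components. We check that $D_J$ has an orientation for which $\pi(a)=a^r$ and the generators correspond.

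Here $p\nmid r$. Work locally over $\overline k$, adjoin $I^{-1/r}$, and normalise. This gives an \'etale cover of $S$ whose closed fibre $D'$ is the connected $r$-fold cover of the cycle $D$. The cover is the minimal model of the base change of $J$, so $D'$ is also a subdivision of $D_J$. Transport the orientation from $D$ through $D'$ to $D_J$. Pullback from $D$ to $D'$ raises the coordinate to the $r$th power and multiplies the generator by $r$. Pullback from $D_J$ to $D'$ preserves the coordinate, and also multiplies the generator by $r$. Comparing the two gives the claim.
\end{remark}

\subsection{Invariance under the evolution}
An isomorphism of Sakai surfaces conjugates their groups $W_S$. So Definition \ref{def:equation} shows that $g$ acts trivially on $G$, and that
\begin{equation}\label{eq:g}
g_*\in W_ST_{rL}.
\end{equation}
The next proposition shows that $t_L$ has the same properties. When all fibres are irreducible, it is Gizatullin's formula \cite{Giz}.

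\begin{proposition}\label{prop:lattice}
For every $L\in\delta^\perp$, the map $t_L$ acts trivially on $G$, and $(t_L)_*\in W_ST_{rL}$.
\end{proposition}

\begin{proof}
We work over $\overline k$. A translation acts trivially on the Jacobian, so $\pi\circ t_L^*=\pi$ on $G$. Thus $t_L^*-1$ maps the connected group $G$ to the finite group $\ker\pi$, and is zero.

Let $Z$ be a reducible fibre, possibly $rD$, and let $V_Z$ be the lattice spanned by its components. Write $\overline V_Z^*$ for the cokernel of the intersection map $V_Z\to\operatorname{Hom}(V_Z,\Z)$. For a component $\Theta$, let $e_\Theta$ be the dual basis vector. Call $\Theta$ \emph{simple} if it has multiplicity one in the primitive divisor underlying $Z$. We use two standard facts on affine Dynkin diagrams. The vectors $e_\Theta$ of simple components are distinct in $\overline V_Z^*$, and a diagram automorphism is determined by its action on simple components.

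On $V_Z$, the isometry $T_{rL}$ is $\beta\mapsto\beta-(\beta\cdot L)F$. It takes the components of $Z$ to another basis of the affine root system, with the same null root. Hence there is a $w\in W_S$ such that $u=wT_{rL}$ permutes the components of each reducible fibre. Reflections act trivially on $\overline V_Z^*$. Writing $\deg_ZL$ for the multidegree of $L$ on $Z$, we find
\begin{equation}\label{eq:perm}
e_{u\Theta}=e_\Theta+e_\Theta(F)\deg_ZL\qquad\text{in }\overline V_Z^* .
\end{equation}

On the other hand, over the completed local ring of the base, choose a curve $C$ that meets $\Theta$ transversally at one point and meets no other component of $Z$. It has degree $e_\Theta(F)$ on the generic fibre. So $t_L(C)$ is linearly equivalent to $C+e_\Theta(F)L$, up to a vertical divisor. Taking multidegrees shows that \eqref{eq:perm} also holds with $t_L$ in place of $u$. Therefore $u$ and $t_L$ agree on simple components, and hence on all components.

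It follows that $v=u^{-1}(t_L)_*$ fixes $V$ pointwise. On $\Pic(S)/V$, both $u$ and $(t_L)_*$ act by $M\mapsto M+r(M\cdot\delta)L$. So $vM-M$ lies in $V\cap V^\perp=\Z\delta$ for every $M$. Since $(vM)^2=M^2$, this forces $vM=M$ whenever $M\cdot\delta\neq0$. Such classes generate $\Pic(S)$, so $v$ is the identity.
\end{proof}

In particular, every pair $(S,L)$ gives a normalised equation. One takes $S_n=S$ for all $n$, with the identification of lattices twisted at each step by $T_L$, followed by the element of the Weyl group of $D$ that restores its set of components. The maps $\Phi_n$ are the identity, except that $\Phi_{r-1}=t_L$.

Let $H(S)$ be the group of automorphisms of $(S,D)$ over $\overline k$ that act trivially on $\Pic(S)$ and on $G$. The larger group, without the condition on $G$, is studied in \cite{DM}. For $H(S)$ there is a short direct argument.

\begin{proposition}\label{prop:rigid}
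The group $H(S)$ is trivial unless the type is $A_7^{(1)\prime}$, $E_6^{(1)}$ or $E_7^{(1)}$. In type $A_7^{(1)\prime}$ it has order at most two.
\end{proposition}

\begin{proof}
Let $h\in H(S)$. It preserves each component of $D$. Outside type $A_7^{(1)\prime}$, the lattice $V_D$ is primitive, so every multidegree on $D$ comes from $\Pic(S)$. Then $\Pic(D)$ is generated by $G$ and restrictions from $S$, and $h$ acts trivially on it.

For a smooth point $z$ of $D$, duality and Riemann--Roch give $h^0(\cO_D(z))=1$. So $z$ is determined by $\cO_D(z)$, and $h(z)=z$. Thus $h$ fixes every component of multiplicity one pointwise. If $D$ is reduced, this accounts for all of $D$.

Suppose that the type is $D_n^{(1)}$. The components of multiplicity two form a chain. The first curve of the chain meets at least three other components, so $h$ fixes it pointwise. Then $h$ acts on its normal bundle by a scalar. The scalar is $1$, since the curve crosses a component of multiplicity one that is fixed pointwise. On the next curve of the chain, $h$ therefore has two fixed points, one of them with multiplier $1$, and so is the identity. Continuing along the chain, we find that $h$ fixes every point of $D$.

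In both cases, choose a birational morphism $S_{\overline k}\to\PP^2$, see \cite[\S2.3]{DM}. As $h$ preserves the class of a line, it descends to a projective transformation, and this fixes every point of the image of $D$. The image is a cubic with multiplicities at most two, so its support is not a line. Hence $h$ is the identity.

In type $A_7^{(1)\prime}$, the classes in $G$ and the restrictions from $S$ generate a subgroup of index two in $\Pic(D)$. So $H(S)$ acts on $\Pic(D)$ through $\operatorname{Hom}(\Z/2\Z,G)$. The argument above shows that the action is faithful.
\end{proof}

The two propositions give the remaining statement.

\begin{proof}[Proof of Theorem \ref{st:A}]
The morphism $I$ is that of Lemma \ref{lem:pencil}. Put $h=g\circ t_L^{-1}$. By \eqref{eq:g} and Proposition \ref{prop:lattice}, $h$ acts trivially on $G$ and $h_*\in W_S$. Being induced by an automorphism, $h_*$ permutes the $(-2)$-curves. An element of a Coxeter group that preserves the set of simple roots is the identity. So $h\in H(S)$, and Proposition \ref{prop:rigid} applies.
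\end{proof}

Since $h$ fixes the class $L$, it commutes with $t_L$. This gives the identity $g^2=t_L^2$ in Remark \ref{rem:norm}.

\begin{remark}[Types $E_6^{(1)}$ and $E_7^{(1)}$]\label{rem:E}
The standard equations of these types act on the initial value spaces of the fourth and second Painlev\'e equations. These spaces depend on a parameter $t$, as well as on root variables. They are obtained from the affine plane by adding lines, which are approached along the following curves:
\begin{align*}
E_6^{(1)}:&\quad x=\frac{a_1}{y}+O(y^{-2}),\qquad y=-\frac{a_2}{x}+O(x^{-2}),\qquad y=x+t+O(x^{-1}),\\
E_7^{(1)}:&\quad y=-\frac{a_1}{x}+O(x^{-2}),\qquad y=2x^2+t+O(x^{-1})\qquad(p\neq2).
\end{align*}
In each case the variable on the right tends to infinity.

An element $h\in H(S)$ preserves each added line and the ruling by $x$. It also preserves the form $dx\wedge dy$, whose residue along $D$ spans the dual of the Lie algebra of $G$. So $h(x,y)=(\lambda x+\mu,\ y/\lambda+\varphi(x))$ for a polynomial $\varphi$.

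Preserving the line on which $x\to\infty$ and $y\to0$ forces $\varphi=0$. The other lines force $\mu=0$ and $t/\lambda=t$. Hence $H(S)$ is trivial, and $g=t_L$, whenever $t\in\overline k$ is non-zero. For fixed root variables, the pencil, the translation $t_L$ and the standard return map all vary algebraically with $t$. So the identity $g=t_L$ also holds at $t=0$.
\end{remark}

\section{Conclusion}\label{sec:conc}
Over a finite field, every normalised discrete Painlev\'e equation has the same reduced orbit lengths as an autonomous mapping, whose parameters are obtained by dividing out the step. This accounts for the Hasse bound and the bins found in \cite{JR1}, and shows that they hold throughout Sakai's classification away from nodal curves. On nodal curves the reduced length can be several times larger, and $8(q-1)$ is the optimal bound.

Whenever $t_L$ has infinite order, every rational integral of motion of a normalised equation is a function of $I$. In that case the components of the general level curves of any integral obtained from a Lax pair have arithmetic genus one, which bears on the question raised in \cite{JR2}. We have not derived explicit Weierstrass equations for $J$, such as would locate its singular fibres, and we have not considered the frequencies of the different orbit lengths. Theorem \ref{st:B} reduces both matters to the autonomous case.

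The proofs use the fact that the initial value space is a surface. For equations of higher order, such as discrete Garnier systems, it is natural to expect a similar reduction, with abelian varieties in place of genus one curves.

\end{document}
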